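# Optimal Design for Multifidelity Computer Model Emulation: The Price of Nesting and the Best Attainable Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expensive simulators are often emulated by combining runs at several fidelity levels through autoregressive cokriging. Closed-form inference calls for a nested design. We determine how much this restriction can cost, and what error the best design of any kind can reach. The results hold for arbitrary known covariance functions, arbitrary run costs and any number of levels. Every design is matched at every input, up to a constant factor in predictive standard deviation, by a nested design on a subset of the levels that costs at most $e+\varepsilon$ times as much. The constant $e=2.718\ldots$ is sharp, and so is the order $1/\varepsilon$ of the factor as $\varepsilon\to0$. For parallel partial cokriging with $N$ outputs, the sharp constant is $eN$. We also show that an allocation rule based on covariance eigenvalues gives the smallest integrated error over all sequential and non-nested designs, up to constant factors in budget and error. When costs grow geometrically, these constants do not depend on $N$. As a consequence, the known cost bounds for multilevel Gaussian process designs are optimal.

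*Keywords:* Autoregressive cokriging; Determinantal measure; High-dimensional output; Multifidelity computer model; Nested design

## 1 Introduction

A coastal hazard study needs storm surge predictions for thousands of storms, while one run of the most accurate simulator can take thousands of core-hours. Cheaper versions of the simulator are obtained by coarsening the mesh or leaving out some of the physics. The analyst must then decide which versions to run, how often, and at which inputs. These decisions consume almost the whole budget of the study, and they limit the accuracy of any emulator fitted afterwards.

The standard emulator for such data is the autoregressive cokriging model of Kennedy and O'Hagan (2000). Its likelihood and predictor split across fidelity levels when the design is *nested*, meaning that each input run at one level is also run at the lower levels in use (Le Gratiet, 2013). Nesting seems wasteful, since it spends cheap runs where an expensive run has already been made. Konomi and Karagiannis (2021) and Ma et al. (2022) therefore develop inference for non-nested designs. The latter authors, whose parallel partial (PP) cokriging emulator handles high-dimensional output, close by asking how much is gained by giving up nesting.

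A number of works address the choice of design. Qian (2009) constructs nested Latin hypercubes. Le Gratiet and Cannamela (2015), Ehara and Guillas (2021) and Stroh et al. (2022) propose sequential strategies. Zaytsev and Burnaev (2017) optimize the allocation between two levels observed on nested infinite grids. Sung et al. (2024) bound the cost of a nested multilevel interpolator and point out that a matching lower bound is missing. Chen and Tuo (2024) obtain cost bounds for nested designs under a Matérn autoregressive model, along with a lower bound for designs that use a single level. Chen et al. (2026) relate the gain from cokriging to the geometry of a given non-nested design. To our knowledge, no earlier result compares nested designs with all designs, or identifies the best attainable error for general covariance functions.

This article provides both results. Theorem 1 shows that a non-nested design can save at most an explicit factor $\rho\le e$ in cost, once a constant factor in accuracy is allowed. The comparison holds at all inputs simultaneously, and $\rho$ is sharp for every vector of run costs. Theorem 2 gives the sharp counterpart for PP cokriging. Theorem 3 characterizes the best integrated error under a budget and yields a design that attains it up to constants.

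The proofs use three existing tools:

- the single-level selection bounds of Guruswami and Sinop (2012) and Neumayer and Ullrich (2026);
- the monotone coupling of determinantal measures of Lyons (2003);
- the randomized strategy for online bidding (Chrobak et al., 2008), which is the source of the number $e$.

The main new step turns an arbitrary design into a chain of function spaces, and then into a chain of point sets, with arbitrarily little oversampling and with control of the variance at every input. Nested sampling for a chain of spaces is studied for least squares by Arras et al. (2019), with logarithmic oversampling.

Section 2 formulates the design problem and Section 3 states the main results. Section 4 applies them to mesh refinement and to storm surge. Section 5 discusses their limitations. Proofs are in the Supplementary Material that follows the references.

## 2 Problem of Interest: Design under a Budget

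### 2.1 The Autoregressive Cokriging Model

Let the input space $\mathcal X$ be a compact metric space, possibly finite. The codes $y_1,\dots,y_s$ satisfy $y_1=\delta_1$ and
$$y_t(x)=\gamma_{t-1}(x)\,y_{t-1}(x)+\delta_t(x),\qquad t=2,\dots,s.$$
Here $\delta_1,\dots,\delta_s$ are independent Gaussian processes with known continuous means and covariance functions. The scale functions $\gamma_t$ are known, continuous and nowhere zero. Regression terms with Gaussian priors can be absorbed into the covariances. We assume neither stationarity nor differentiability.

Subtracting the means and multiplying $y_t$ and $\delta_t$ by $\gamma_t\cdots\gamma_{s-1}$ changes neither the prediction problem nor the information in a run. We therefore work with
$$y_t=\delta_1+\dots+\delta_t,\qquad E\,\delta_t=0. \tag{2.1}$$

A run at level $t$ costs $c_t$, where $0<c_1\le\dots\le c_s$. A design $D=(\mathcal X_1,\dots,\mathcal X_s)$ consists of finite subsets of $\mathcal X$. Its cost and predictive variance are
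$$c(D)=\sum_{t}c_t|\mathcal X_t|,\qquad v_D(x)=\operatorname{Var}\{y_s(x)\mid y_1(\mathcal X_1),\dots,y_s(\mathcal X_s)\}.$$

### 2.2 Nested Designs

We call $D$ *nested* if its nonempty sets decrease with $t$. A nested design may thus leave out some codes altogether.

Such a design is described by a level set $T=\{t_1<\dots<t_r\}$ with $t_r=s$, and by possibly empty sets $S_1\supseteq\dots\supseteq S_r$ of inputs run at those levels. Put $t_0=0$ and $y_0=0$, and define the independent *block increments* $\Delta_b=y_{t_b}-y_{t_{b-1}}$. The data are equivalent to the values $\Delta_b(S_b)$, so
$$v_D(x)=\sum_{b=1}^r\operatorname{Var}\{\Delta_b(x)\mid\Delta_b(S_b)\}. \tag{2.2}$$

Any design can be made nested by adding the missing lower-level runs. This multiplies its cost by at most
$$\kappa=\max_t\,(c_1+\dots+c_t)/c_t .$$
The factor $\kappa$ is small for a few well-separated codes. It can be as large as $s$, however, and it is unbounded when fidelity is controlled by a finely tunable parameter. In that case levels must be dropped. The difficulty is that a run made at a dropped level may be much less informative when moved to a higher one, where the added discrepancy acts as noise.

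In a nested design on $T$, reaching level $t$ or higher at one input costs at least
$$\pi_T(t)=\sum_{b:\,t_{b-1}<t}c_{t_b}.$$
Define
$$\rho=\max_{q\in[0,\infty)^s\setminus\{0\}}\ \min_T\ \frac{\sum_tq_t\,\pi_T(t)}{\sum_tq_t\,c_t}. \tag{2.3}$$
This number depends only on the costs. By the minimax theorem, it is the optimal ratio for randomized online bidding with bids $c_1,\dots,c_s$. The statements about $e$ in the next result are known in that setting (Chrobak et al., 2008), and a short proof is included in Section S.1.

**Proposition 1.** *We have $1\le\rho\le\min(\kappa,e)$, and the supremum of $\rho$ over all $s$ and all costs is $e$. If $s=2$ and $a=c_1/c_2$, then $\rho=(1-a+a^2)^{-1}\le4/3$.*

## 3 Optimal Multifidelity Design

Section 3.1 compares nested and non-nested designs for one output, and Section 3.2 treats many outputs. Sections 3.3 and 3.4 describe the best attainable error and how to reach it.

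### 3.1 Near Equivalence of Nested and Non-Nested Designs

The first theorem identifies $\rho$ as the exact price of nesting. Its proof is given in Section S.3.

**Theorem 1 (Price of Nesting).** *Let $D$ be any design under model (2.1), and let $\beta>\rho$ and $\eta>0$.*

1. *There is a nested design $D'$ with $c(D')\le\beta c(D)$ such that*
$$\sqrt{v_{D'}(x)}\le\Big(1+\frac{32\rho}{\beta-\rho}\Big)\sqrt{v_D(x)}+\eta\qquad\text{for all }x\in\mathcal X. \tag{3.1}$$
2. *For every probability measure $\mu$ on $\mathcal X$, there is a nested design $D'$ with $c(D')\le\beta c(D)$ such that*
$$\int v_{D'}\,d\mu\le\frac{\beta+\rho}{\beta-\rho}\int v_D\,d\mu+\eta. \tag{3.2}$$

*If $\mathcal X$ is finite, both statements hold with $\eta=0$. Conversely, for any costs and any $\beta<\rho$, there are a model and a design $D$ with $v_D\equiv0$ such that no nested design of cost at most $\beta c(D)$ has $v_{D'}\equiv0$.*

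Since (3.1) holds at every input, one nested design serves for the maximum variance, for every weighted average of variances, and for the lengths of all pointwise credible intervals. The constants do not involve the covariance functions, the input dimension or the size of the design.

The proof uses only that an observation at level $t$ is a linear function of $\delta_1,\dots,\delta_t$. So $D$ may also contain derivatives, integrals or other linear functionals of the codes, each charged at the cost of its level, while $D'$ uses ordinary runs only.

### 3.2 Parallel Partial Cokriging

Suppose now that each run returns $N$ outputs, for instance surge heights at $N$ locations. Let (2.1) hold for $\mathbb R^N$-valued processes with
$$\operatorname{Cov}\{\delta_t(x),\delta_t(x')\}=\psi_t(x,x')\,\Sigma_t, \tag{3.3}$$
where $\psi_t$ is a continuous covariance function and $\Sigma_t$ is positive semidefinite. Known nonzero scale parameters that vary with the output coordinate are absorbed into $\Sigma_t$ by the rescaling in Section 2.1.

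This is the separable model of Conti and O'Hagan (2010), applied at each level. Diagonal matrices $\Sigma_t$ give the PP cokriging model of Ma et al. (2022), which extends Gu and Berger (2016). Write $v_{D,j}(x)$ for the predictive variance of output $j$.

**Theorem 2 (High-Dimensional Output).** *Consider PP cokriging models with $N\ge1$ outputs.*

1. *For $\beta>N\rho$, part 1 of Theorem 1 holds with $N\rho$ in place of $\rho$, with one nested design for all $N$ outputs.*
2. *Let $\alpha\ge1$ and $\beta>0$. Suppose that for every $s$, all costs, every model on a finite input space and every design $D$, some nested design $D'$ satisfies $c(D')\le\beta c(D)$ and $v_{D',j}(x)\le\alpha^2v_{D,j}(x)$ for all $x$ and $j$. Then*
$$\beta>eN\qquad\text{and}\qquad\alpha\ge1+\frac{eN}{\beta-eN}.$$

The proof is in Section S.4. Over all hierarchies, the best inflation factor at budget ratio $\beta>eN$ thus lies between
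$$1+\frac{eN}{\beta-eN}\qquad\text{and}\qquad1+\frac{32\,eN}{\beta-eN},$$
and no finite factor exists for $\beta\le eN$. In particular, the inflation in (3.1) cannot be removed, even when $N=1$.

For a given hierarchy the price of nesting is at most $\min(\kappa,N\rho)$. Non-nested designs can therefore give a large saving only when there are both many outputs and many codes of similar cost.

### 3.3 The Best Attainable Error

Fix a probability measure $\mu$ on $\mathcal X$ and assume (3.3). Let $R(B)$ be the infimum of
$$E\int|y_s(x)-\hat y(x)|^2\,d\mu(x)$$
over all procedures whose total cost is at most $B$. A procedure may be randomized, may choose each input and level from the earlier outputs, and may use any predictor $\hat y$. Let $R_{\rm nest}(B)$ be the same infimum over fixed nested designs and linear predictors that apply the same weights to all $N$ rescaled outputs.

Let $K_t$ be the integral operator on $L^2(\mu)$ with kernel $\operatorname{tr}(\Sigma_t)\psi_t$. For an operator $K$ with eigenvalues $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$, put $\tau_m(K)=\sum_{i>m}\lambda_i(K)$. For a level set $T$, put
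$$K_b^T=\sum_{t_{b-1}<t\le t_b}K_t,\qquad C_b=c_{t_1}+\dots+c_{t_b}.$$
Define
$$\Phi(B)=\min\Big\{\sum_{b=1}^r\tau_{m_b}(K^T_b)\ :\ \sum_{b=1}^rC_bm_b\le B\Big\}, \tag{3.4}$$
where the minimum is over all level sets $T$ and all nonnegative integers $m_b$. No choice of inputs appears in (3.4).

**Theorem 3 (Optimal Error).** *For all $B>0$ and $\varepsilon>0$,*
$$\Phi(\Lambda B)\le R(B)\le R_{\rm nest}(B)\le\Big(1+\frac1\varepsilon\Big)\,\Phi\Big(\frac B{1+\varepsilon}\Big).$$
*Here $\Lambda=\kappa^2$ for every $N$ and all matrices $\Sigma_t$. For PP cokriging one may take $\Lambda=\min(\kappa^2,2N\rho)$. In particular, $\Lambda\le2e$ for a single output.*

The proof is in Section S.5. When $N=1$, or when $\kappa$ is bounded, the theorem limits the combined benefit of non-nested runs, sequential choices and cross-output covariances to constant factors in budget and error.

### 3.4 Construction and Computational Cost

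The upper bound in Theorem 3 comes from a three-step procedure.

1. Choose $T$. If $\kappa$ is moderate, keep all levels. For a single output, one can instead keep, for each integer $k$, the highest level of cost at most $2^k$. This choice gives $\Lambda=8$ without any search over $T$.
2. Choose a threshold $\lambda$, and let $m_b$ be the number of eigenvalues of $K_b^T$ that exceed $\lambda C_b$. For fixed $T$, this allocation solves (3.4) at the budget that it spends.
3. For each $b$, select $\lfloor(1+\varepsilon)m_b\rfloor$ inputs for the kernel of $K_b^T$, and run them at levels $t_1,\dots,t_b$.

On a finite candidate set, step 3 is carried out by the deterministic polynomial-time algorithm of Guruswami and Sinop (2012). The outputs enter the procedure only through the numbers $\operatorname{tr}\Sigma_t$.

## 4 Analysis of Two Simulator Hierarchies

### 4.1 Mesh Refinement

Consider infinitely many levels, with target $y_\infty=\sum_t\delta_t$. Suppose that, uniformly in $t\ge1$ and $n\ge0$,
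$$c_t\asymp2^{at},\qquad\tau_n(K_t)\asymp2^{-ht}(n+1)^{-p}\{\log(n+2)\}^z, \tag{4.1}$$
where $a,h,p>0$ and $z\ge0$.

For the uniform measure on $[0,1]^d$, the isotropic Matérn kernel of smoothness $\nu$ has $p=2\nu/d$ and $z=0$. The product Matérn kernel has $p=2\nu$ and $z=(d-1)(2\nu+1)$. See Ritter (2000) for these eigenvalue rates.

**Corollary 1.** *Under (3.3) and (4.1), as $B\to\infty$,*
$$R(B)\asymp R_{\rm nest}(B)\asymp\begin{cases}B^{-p}(\log B)^z,&h>pa,\\ B^{-p}(\log B)^{z+p+1},&h=pa,\\ B^{-h/a},&h<pa.\end{cases}$$

For isotropic Matérn kernels, the upper bounds are those of Chen and Tuo (2024), written as error against cost. The corollary shows that no sequential or non-nested design improves on them, including the logarithm in the critical case. It also gives the exact rates for the product kernels commonly used in emulation.

### 4.2 Storm Surge

In the study of Ma et al. (2022), there are two codes, a cost ratio of about 10, and $N=9{,}284$ outputs. Here $\kappa=1.1$. So when the parameters are known, adding the missing runs already matches any non-nested design for at most 10% more cost.

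Theorem 3 says how accurate any design can be. With $\varepsilon=1$ it gives $\Phi(1.21B)\le R(B)\le2\Phi(B/2)$, where
$$\Phi(B)=\min\Big[\tau_{\lfloor B/c_2\rfloor}(K_1+K_2),\ \min_{c_1m_1+(c_1+c_2)m_2\le B}\{\tau_{m_1}(K_1)+\tau_{m_2}(K_2)\}\Big].$$
The first term corresponds to running only the expensive code, and the second to using both. The bounds hold whatever the spatial correlations in $\Sigma_1$ and $\Sigma_2$ may be.

## 5 Discussion

We have found the sharp price of nesting in autoregressive cokriging, and the best attainable error up to constants. For a single output, a nested design on a few well-chosen levels is always close to optimal. With high-dimensional output this remains true when run costs are well separated, and it can fail otherwise.

All results treat the covariance and scale parameters as known. The lower bound in Theorem 3 remains valid when they must be estimated, but the upper bounds do not include estimation error. Part 1 of Theorem 1 is an existence statement, since it uses a coupling and a fixed point for which we have no efficient algorithm. We have not determined the best constant in place of 32. Hierarchies with several fidelity parameters, or with nonlinear links between the codes, are not covered.

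## References

Arras, B., Bachmayr, M., and Cohen, A. (2019). Sequential sampling for optimal weighted least squares approximations in hierarchical spaces. *SIAM Journal on Mathematics of Data Science*, 1:189–207.

Chen, G. and Tuo, R. (2024). Fixed-budget optimal designs for multi-fidelity computer experiments. arXiv:2405.20644.

Chen, Z., Fan, J., and Wang, K. (2026). When is multivariate kriging worthwhile? Design geometry, parameter sharing and response coupling under heterotopic sampling. arXiv:2607.06832.

Chrobak, M., Kenyon, C., Noga, J., and Young, N. E. (2008). Incremental medians via online bidding. *Algorithmica*, 50:455–478.

Conti, S. and O'Hagan, A. (2010). Bayesian emulation of complex multi-output and dynamic computer models. *Journal of Statistical Planning and Inference*, 140:640–651.

Ehara, A. and Guillas, S. (2021). An adaptive strategy for sequential designs of multilevel computer experiments. arXiv:2104.02037.

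Gu, M. and Berger, J. O. (2016). Parallel partial Gaussian process emulation for computer models with massive output. *The Annals of Applied Statistics*, 10:1317–1347.

Guruswami, V. and Sinop, A. K. (2012). Optimal column-based low-rank matrix reconstruction. In *Proceedings of the 23rd ACM-SIAM Symposium on Discrete Algorithms*. arXiv:1104.1732.

Kennedy, M. and O'Hagan, A. (2000). Predicting the output from a complex computer code when fast approximations are available. *Biometrika*, 87:1–13.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. *Canadian Journal of Mathematics*, 12:363–366.

Konomi, B. A. and Karagiannis, G. (2021). Bayesian analysis of multifidelity computer models with local features and non-nested experimental designs: Application to the WRF model. *Technometrics*, 63:510–522.

Le Gratiet, L. (2013). Bayesian analysis of hierarchical multifidelity codes. *SIAM/ASA Journal on Uncertainty Quantification*, 1:244–269.

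Le Gratiet, L. and Cannamela, C. (2015). Cokriging-based sequential design strategies using fast cross-validation techniques for multi-fidelity computer codes. *Technometrics*, 57:418–427.

Lyons, R. (2003). Determinantal probability measures. *Publications Mathématiques de l'IHÉS*, 98:167–212.

Ma, P., Karagiannis, G., Konomi, B. A., Asher, T. G., Toro, G. R., and Cox, A. T. (2022). Multifidelity computer model emulation with high-dimensional output: An application to storm surge. *Journal of the Royal Statistical Society, Series C*, 71. arXiv:1909.01836.

Neumayer, S. and Ullrich, T. (2026). A sharp bound for sampling widths in the uniform norm: Kernel D-optimal designs and oversampling. arXiv:2609.15556.

Qian, P. Z. G. (2009). Nested Latin hypercube designs. *Biometrika*, 96:957–970.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems*. Lecture Notes in Mathematics 1733. Springer.

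Stroh, R., Bect, J., Demeyer, S., Fischer, N., Marquis, D., and Vazquez, E. (2022). Sequential design of multi-fidelity computer experiments: Maximizing the rate of stepwise uncertainty reduction. *Technometrics*, 64:199–209.

Sung, C.-L., Ji, Y., Mak, S., Wang, W., and Tang, T. (2024). Stacking designs: Designing multifidelity computer experiments with target predictive accuracy. *SIAM/ASA Journal on Uncertainty Quantification*, 12:157–181.

Zaytsev, A. and Burnaev, E. (2017). Minimax error of interpolation and optimal design of experiments for variable fidelity data. arXiv:1610.06731.

# Supplementary Material

We regard centered random variables as vectors in a Hilbert space, with norm $\|Z\|=(EZ^2)^{1/2}$. A Gaussian conditional standard deviation is then the distance to the span of the conditioning variables.

## S.1 Selection of Fidelity Levels

For $q\in[0,\infty)^s$ and a level set $T$, put $n_b=\sum_{t>t_{b-1}}q_t$ and
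$$L_T(q)=\sum_tq_t\pi_T(t)=\sum_bc_{t_b}n_b .$$

*Proof of Proposition 1.* We have $\pi_T(t)\ge c_t$ for every $T$, and $\pi_T(t)\le\kappa c_t$ for $T=\{1,\dots,s\}$. Hence $1\le\rho\le\kappa$.

Let $V$ be uniform on $[0,1)$. For each threshold $e^{k+V}$, $k\in\mathbb Z$, put in $T$ the highest level whose cost does not exceed it, if there is one. Let $\theta$ be the first threshold that is at least $c_t$. The level selected by $\theta$ is at least $t$, so
$$\pi_T(t)\le\theta(1+e^{-1}+e^{-2}+\cdots)=\theta e/(e-1).$$
Since $E\theta=(e-1)c_t$, we get $E\pi_T(t)\le ec_t$. Thus $\rho\le e$.

Next let $\lambda>1$ and $c_t=\lambda^t$, and choose $q$ so that $\sum_{u\ge t}q_u=\lambda^{-t}$. Then $\sum_tq_tc_t=1+(s-1)(1-1/\lambda)$. The inequality $e^u\ge eu$ gives, for every $T$,
$$L_T(q)=\lambda^{-1}\sum_b\lambda^{t_b-t_{b-1}}\ge\lambda^{-1}es\log\lambda .$$
Letting $s\to\infty$ and then $\lambda\downarrow1$ shows that the supremum of $\rho$ is $e$.

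For $s=2$, normalize $c_2=1$ and $q_1+q_2=1$. The ratio in (2.3) is $\min(1,a+q_2)/\{a+(1-a)q_2\}$, which is largest at $q_2=1-a$. ∎

**Lemma 1.** *If $T$ minimizes $L_T(q)$, then $\sum_bC_bn_b\le2L_T(q)$.*

*Proof.* Write $a_b=c_{t_b}$. Removing $t_b$ from $T$, for $b<r$, cannot decrease $L_T(q)$. Therefore
$$n_ba_{b+1}\ge n_ba_b+n_{b+1}a_{b+1}\ge2(n_ba_b\,n_{b+1}a_{b+1})^{1/2}.$$
This implies $n_{b+1}/a_{b+1}\le n_b/(4a_b)$, which is also true when $n_b=0$. For $i\le b$ it follows that
$$a_in_b\le2^{-(b-i)}(a_in_i\,a_bn_b)^{1/2}.$$
By the Cauchy–Schwarz inequality, the pairs with $b-i=k$ contribute at most $2^{-k}L_T(q)$ to $\sum_bC_bn_b=\sum_{i\le b}a_in_b$. Sum over $k\ge0$. ∎

Given a design $D$, we take $q_t=|\mathcal X_t|$ and a minimizing $T$. Then $n_b$ is the number of runs of $D$ at levels above $t_{b-1}$, and
$$\sum_bc_{t_b}n_b\le\rho\,c(D),\qquad\sum_bC_bn_b\le2\rho\,c(D). \tag{S.1}$$

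## S.2 Ancillary Results

The first lemma extracts a chain of function spaces from an arbitrary design.

**Lemma 2.** *Let $D$ be a design and $T$ a level set, and let $n_b$ count the runs at levels above $t_{b-1}$. There are functions $w_1,\dots,w_{n_1}$ on $\mathcal X$ and random variables $\zeta_{b,i}$ such that*
$$v_D(x)=\sum_bv_b(x),\qquad v_b(x)=\|\Delta_b(x)-g_b(x)\|^2,\qquad g_b(x)=\sum_{i\le n_b}w_i(x)\zeta_{b,i}.$$
*The spaces $U_b=\operatorname{span}(w_1,\dots,w_{n_b})$ satisfy $U_1\supseteq\dots\supseteq U_r$ and $\dim U_b\le n_b$.*

*Proof.* List the runs $(x_i,\ell_i)$ in order of decreasing level $\ell_i$. Write the conditional mean of $y_s(x)$ as $\sum_iw_i(x)y_{\ell_i}(x_i)$. Let $\zeta_{b,i}$ be the sum of $\delta_t(x_i)$ over $t_{b-1}<t\le\min(t_b,\ell_i)$. Then $\zeta_{b,i}=0$ for $i>n_b$, and $y_{\ell_i}(x_i)=\sum_b\zeta_{b,i}$. The prediction error is therefore $\sum_b\{\Delta_b(x)-g_b(x)\}$, and its terms are independent. ∎

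In the rest of this section $\mathcal X$ is finite. We use two published results.

**(A) Volume sampling** (Guruswami and Sinop, 2012, Theorems 1.1 and 1.2). For a positive semidefinite matrix $K$ indexed by $\mathcal X$, and the standard basis vectors $e_x$, put
$$I_K(S)=\sum_x\ \min_{a:\ \operatorname{supp}a\subseteq S}(e_x-a)^\top K(e_x-a).$$
For integers $0\le n\le m$, some $S$ with $|S|\le m$ satisfies
$$I_K(S)\le\frac{m+1}{m+1-n}\,\tau_n(K).$$
If $K$ is positive definite and $m\le|\mathcal X|$, this bound holds in expectation when an $m$-point set $S$ is drawn with probability proportional to $\det K_{S,S}$.

**(B) Monotone coupling** (Lyons, 2003). Let $\mu$ be a positive weight function on $\mathcal X$, and let $U$ have orthonormal basis $\phi_1,\dots,\phi_k$ in $L^2(\mu)$. The determinantal measure $P^U$ gives a $k$-point set $S$ the probability
$$\big(\det[\mu(x)^{1/2}\phi_i(x)]_{x\in S,\,i\le k}\big)^2 .$$
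If $U\subseteq W$, then $S\sim P^U$ and $S'\sim P^W$ can be coupled so that $S\subseteq S'$. Gluing successive couplings gives the same statement for a finite chain of spaces.

The next lemma is a rescaled form of Theorem 2.1 of Neumayer and Ullrich (2026). We include the maximal volume argument for completeness.

**Lemma 3.** *Let $f$ map $\mathcal X$ into a Hilbert space. Suppose that $\operatorname{dist}(f(x),V)\le u(x)$ for all $x$, where $u>0$ and $\dim V\le n$. For every integer $m\ge n$ there is a set $S$ with $|S|\le m$ and*
$$\operatorname{dist}(f(x),\operatorname{span}f(S))\le\frac{m+1}{m+1-n}\,u(x)\qquad\text{for all }x .$$

*Proof.* Dividing $f$ by $u$, assume $u=1$. We may assume that $m\ge1$ and that $f(\mathcal X)$ spans more than $m$ dimensions. Choose an $m$-point set $S$ with the largest Gram determinant.

Let $f(x)$ be at distance $\sigma>0$ from $\operatorname{span}f(S)$, and let $G$ be the Gram matrix of $S\cup\{x\}$. By maximality and the cofactor formula, every diagonal entry of $G^{-1}$ is at most $\sigma^{-2}$.

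Projecting the vectors onto $V$ and $V^\perp$ writes $G$ as the sum of two positive semidefinite matrices, one of rank at most $n$ and one of trace at most $m+1$. So the $m+1-n$ smallest eigenvalues of $G$ sum to at most $m+1$. The inequality between arithmetic and harmonic means now gives
$$(m+1)\sigma^{-2}\ge\operatorname{tr}G^{-1}\ge\frac{(m+1-n)^2}{m+1}.\qquad∎$$

A determinantal sample for $U$ need not be a good design by itself. The following lemma shows that a few added points make it one.

**Lemma 4.** *Let $\mu>0$ and $\dim U\le n$. Let $f$ and $g(x)=\sum_iw_i(x)\zeta_i$ be Hilbert space valued, with all $w_i\in U$ and $\sum_x\mu(x)\|f(x)-g(x)\|^2\le A$. Put*
$$I(S)=\sum_x\mu(x)\operatorname{dist}^2(f(x),\operatorname{span}f(S)).$$
*If $S^0\sim P^U$ and $k\ge0$ is an integer, then*
$$E\min\{I(S):S\supseteq S^0,\ |S\setminus S^0|\le k\}\le\Big(1+\frac n{k+1}\Big)A .$$

*Proof.* Multiplying all functions by $\mu^{1/2}$, assume $\mu\equiv1$. Put $m=\dim U+k$. If $m\ge|\mathcal X|$, take $S=\mathcal X$.

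Otherwise let $K$ be the Gram matrix of $f$, so that $I=I_K$. Let $P$ be the orthogonal projection of $\mathbb R^{\mathcal X}$ onto $U$, and let $Q$ be the complementary projection. The map $a\mapsto\sum_xa_xg(x)$ vanishes on $U^\perp$, so $\operatorname{tr}QKQ\le A$. For $\theta>0$ and all large $\lambda$,
$$K\preceq(1+\theta^{-1})PKP+(1+\theta)QKQ\preceq K_\lambda:=\lambda P+(1+\theta)QKQ+\theta Q .$$
Draw an $m$-point set $S$ with probability proportional to $\det(K_\lambda)_{S,S}$. Since $I_K\le I_{K_\lambda}$, result (A) with rank $\dim U$ gives
$$E\,I(S)\le\frac{m+1}{k+1}\{(1+\theta)A+\theta|\mathcal X|\}. \tag{S.2}$$

Fix an orthonormal eigenbasis of $K_\lambda$ that contains a basis of $U$ and does not depend on $\lambda$. By the Cauchy–Binet formula, the law of $S$ is a mixture of the measures $P^W$, where $W$ is spanned by $m$ of these eigenvectors. The weight of $W$ is proportional to the product of the corresponding eigenvalues.

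As $\lambda\to\infty$, the weights converge, and the limit is supported on spaces $W\supseteq U$. The limiting mixture still satisfies (S.2). By (B), it can be coupled with $S^0$ so that $S\supseteq S^0$, and then $|S\setminus S^0|=k$. Let $\theta\downarrow0$. ∎

The coupling in (B) needs one weight function for the whole chain. The last lemma supplies a weight function that will let us pass from integrated to pointwise bounds. For a single space it reduces, apart from the factor 2, to the optimality condition of Kiefer and Wolfowitz (1960).

**Lemma 5.** *Let $u_b>0$ be finitely many functions on $\mathcal X$, and let $U_b$ be function spaces with $\dim U_b\le n_b$ and $n_b\ge1$. For $\mu>0$, put $A_b=\sum_x\mu(x)u_b(x)$ and $\chi_b(x)=\sum_i\phi_{b,i}(x)^2$, where $(\phi_{b,i})_i$ is an orthonormal basis of $U_b$ in $L^2(\mu)$. There is a $\mu>0$ such that*
$$\sum_b\frac{A_b\chi_b(x)}{n_b}\le2\sum_bu_b(x)\qquad\text{for all }x. \tag{S.3}$$

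*Proof.* Let $u=\sum_bu_b$. Let $\mathcal P$ be the compact convex set of probability vectors $\nu$ with $\nu(x)\ge1/(2|\mathcal X|)$ for all $x$. For $\nu\in\mathcal P$, put $\mu=\nu/u$ and
$$G(x)=\mu(x)\sum_bA_b\chi_b(x)/n_b .$$
The function $G$ depends continuously on $\nu$. Since $\sum_x\mu(x)\chi_b(x)=\dim U_b$, its total mass $\bar G$ is at most $\sum_bA_b=1$. Hence
$$\nu\mapsto G/2+(1-\bar G/2)/|\mathcal X|$$
maps $\mathcal P$ continuously into itself. At a Brouwer fixed point we have $u\mu=\nu\ge G/2$, which is (S.3). ∎

## S.3 Proof of Theorem 1

We first reduce to a finite input space. We then prove the integrated bound, the pointwise bound and the converse.

**Reduction to finite $\mathcal X$.** For every design,
$$\big|\sqrt{v_D(x)}-\sqrt{v_D(x')}\big|\le\|y_s(x)-y_s(x')\|.$$
Given $\eta'>0$, compactness provides a finite set $\mathcal X_0$ containing the inputs of $D$, and a measurable map $\varpi:\mathcal X\to\mathcal X_0$ with $\|y_s(x)-y_s(\varpi x)\|\le\eta'$. Apply the finite case on $\mathcal X_0$, using the image of $\mu$ under $\varpi$ for part 2. For small $\eta'$, this gives (3.1) and (3.2) on $\mathcal X$.

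Now let $\mathcal X$ be finite. Choose $T$ as in (S.1), and take $g_b$, $v_b$ and $U_b$ from Lemma 2. A block with $n_b=0$ receives no points and contributes exactly $v_b(x)$ to (2.2), so we omit such blocks below.

We will construct *cores* $S^0_1\supseteq S^0_2\supseteq\cdots$ and *extra sets* $E_b$. The design $D'$ is then defined by
$$S_b=S_b^0\cup\bigcup_{i\ge b}E_i .$$
It is nested, and
$$c(D')\le\sum_bc_{t_b}|S_b^0|+\sum_bC_b|E_b|. \tag{S.4}$$

**(1) Integrated variance.** There are finitely many designs, so by continuity we may assume $\mu>0$. Put $\varepsilon=(\beta-\rho)/(2\rho)$.

By (B), draw nested cores $S_b^0\sim P^{U_b}$. They satisfy $|S_b^0|\le n_b$. Apply Lemma 4 to $f=\Delta_b$ with $k=\lfloor\varepsilon n_b\rfloor$, and let $E_b$ be the added points. By (2.2),
$$E\int v_{D'}\,d\mu\le(1+1/\varepsilon)\sum_b\int v_b\,d\mu=\frac{\beta+\rho}{\beta-\rho}\int v_D\,d\mu .$$
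By (S.1) and (S.4), every realization costs at most $(1+2\varepsilon)\rho\,c(D)=\beta c(D)$. Some realization therefore satisfies (3.2).

**(2) Pointwise variance.** Put $u_b=v_b+\theta$ with $\theta>0$, and $u=\sum_bu_b$. It suffices to prove (3.1) with $u$ in place of $v_D$ and $\eta=0$. Indeed, there are finitely many designs, so one of them works along a sequence $\theta\downarrow0$.

Suppose first that $\beta\ge3\rho$. Take empty cores. Obtain $E_b$ from Lemma 3, with $f=\Delta_b$, $V=\operatorname{span}(\zeta_{b,i}:i\le n_b)$, the bound $\sqrt{u_b}$, and $m=\lfloor\beta n_b/(2\rho)\rfloor$. The cost is at most $\beta c(D)$ by (S.1) and (S.4). The factor in Lemma 3 is at most
$$\frac\beta{\beta-2\rho}\le1+\frac{4\rho}{\beta-\rho}.$$
Squaring and summing over $b$ proves the claim in this case.

Now let $\rho<\beta<3\rho$, and put
$$\varepsilon=\frac{\beta-\rho}{6\rho}<\frac13,\qquad\omega=1+\sqrt{1+1/\varepsilon}.$$
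Take $\mu$, $A_b$ and $\chi_b$ from Lemma 5.

*Step 1: integrated control.* Draw nested cores $S_b^0\sim P^{U_b}$. By Lemma 4, extend each core by at most $\varepsilon n_b$ points to a set $S^1_b$. Let $\Pi_b$ be the projection onto the orthogonal complement of $\operatorname{span}\Delta_b(S_b^1)$. Then
$$E\sum_x\mu(x)\|\Pi_b\Delta_b(x)\|^2\le(1+1/\varepsilon)A_b ,$$
where $E$ refers to the random cores. Put $H_b=\sum_x\mu(x)\|\Pi_bg_b(x)\|^2$. Since $\|\Pi_bg_b(x)\|\le\|\Pi_b\Delta_b(x)\|+\sqrt{u_b(x)}$, Minkowski's inequality gives
$$EH_b\le\omega^2A_b .$$

*Step 2: few directions remain large.* The function $x\mapsto\Pi_bg_b(x)$ has scalar coefficient functions in $U_b$. Its singular value decomposition is
$$\Pi_bg_b(x)=\sum_i\phi_i(x)\xi_i .$$
Here $(\phi_i)$ is an orthonormal basis of $U_b$ in $L^2(\mu)$, and the $\xi_i$ are orthogonal, with decreasing norms and $\sum_i\|\xi_i\|^2=H_b$. Put
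$$k_b=\Big\lfloor\frac{\varepsilon n_bH_b}{\omega^2A_b}\Big\rfloor,\qquad V_b=\operatorname{span}(\xi_i:i\le k_b).$$
Then $Ek_b\le\varepsilon n_b$. For $i>k_b$ we have
$$\|\xi_i\|^2\le\frac{H_b}{k_b+1}\le\frac{\omega^2A_b}{\varepsilon n_b}.$$
Consequently, for every realization and every $x$,
$$\operatorname{dist}(\Pi_b\Delta_b(x),V_b)\le d_b(x):=\sqrt{u_b(x)}+\omega\sqrt{\frac{A_b\chi_b(x)}{\varepsilon n_b}} .$$

*Step 3: removing those directions.* Apply Lemma 3 to $f=\Pi_b\Delta_b$, with $n=k_b$ and $m=2k_b$. This gives a set $S_b^2$ of at most $2k_b$ points such that
$$\operatorname{Var}\{\Delta_b(x)\mid\Delta_b(S_b^1\cup S_b^2)\}\le4d_b(x)^2\qquad\text{for all }x .$$
Let $E_b=(S_b^1\setminus S_b^0)\cup S_b^2$. By (2.2), the triangle inequality in $\mathbb R^r$ and (S.3), every realization satisfies
$$\sqrt{v_{D'}(x)}\le2\big(1+\omega\sqrt{2/\varepsilon}\big)\sqrt{u(x)}\qquad\text{for all }x .$$
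Since $\varepsilon<1/3$, we have $\omega/\sqrt\varepsilon=(\sqrt\varepsilon+\sqrt{1+\varepsilon})/\varepsilon\le\sqrt3/\varepsilon$. The factor is therefore at most
$$2+\frac{2\sqrt6}\varepsilon\le1+\frac{1/3+2\sqrt6}\varepsilon\le1+\frac{32\rho}{\beta-\rho}.$$

Finally, the expected size of $E_b$ is at most $3\varepsilon n_b$. By (S.1) and (S.4), the expected cost is at most $(1+6\varepsilon)\rho\,c(D)=\beta c(D)$. Choose a realization whose cost does not exceed its expectation.

**(3) The converse.** Let $\beta<\rho$. By continuity and homogeneity, there is an integer vector $q$ with $L_T(q)>\beta\sum_tq_tc_t$ for every $T$.

Let $\mathcal X$ contain $q_t$ points of type $t$ for each $t$. Let $\delta_t$ take independent standard normal values at the points of type $t$, and vanish elsewhere. The design $D$ that runs each point at the level of its type has $v_D\equiv0$.

A nested design $D'$ on $T$ with $v_{D'}\equiv0$ must run each point of type $t$ at some level at least $t$. This costs at least $\pi_T(t)$ per point, so $c(D')\ge L_T(q)>\beta c(D)$. ∎

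## S.4 Proof of Theorem 2

**(1) Upper bound.** The outputs are independent, so Theorem 1 applies to each of them with budget ratio $\beta/N$. The level set $T$ in its proof depends only on the costs and the numbers $|\mathcal X_t|$, and is thus the same for all outputs. The levelwise union of the $N$ designs is nested and has the required cost and variances.

**(2) Lower bound.** Fix integers $1\le k<M$ with $\alpha(1-k/M)<1$. We will show that $\beta\ge eNM/k$. Letting $k/M\downarrow1-1/\alpha$ then gives $\beta(1-1/\alpha)\ge eN$, which is the claim.

*The hierarchy.* Fix $\rho'<e$. By Proposition 1, there are base costs $\bar c_1\le\dots\le\bar c_m$ and an integer vector $q$ with $L_T(q)\ge\rho'\sum_tq_t\bar c_t$ for every base level set $T$. Replace base level $t$ by $G$ consecutive *groups*. Each group consists of $N+1$ consecutive levels of cost $\bar c_t$, and it owns $q_t$ *cells*.

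The input space is the disjoint union of all cells. Different cells are independent, and on each cell only the increments of its own group are nonzero.

*A cell.* A cell consists of a set $Z$ of $k$ points and sets $W_1,\dots,W_N$ of $M$ points each. By the Schur–Horn theorem, there is an $M\times k$ matrix $F$ with orthonormal columns such that $P=FF^\top$ has constant diagonal $k/M$. Let $\lambda$ be large.

- At the $j$th level of the group, $j\le N$, only output $j$ has a nonzero increment. It equals $\xi_j\sim\mathcal N(0,\lambda I_k)$ on $Z$, equals $F\xi_j$ on $W_j$, and is zero on the rest of the cell.
- At the last level of the group, each output has an independent increment. Its covariance is $\lambda I_k$ on $Z$ and $I_M-P$ on each $W_i$, with independence between these sets.

This is a PP cokriging model. The covariance on $W_j$ follows the single-level example of Neumayer and Ullrich (2026).

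Let $D$ run the set $Z$ of every cell at the $N$th level of its group. These runs reveal every $\xi_j$. Thus
$$c(D)=kG\sum_tq_t\bar c_t,\qquad v_{D,j}(x)=1-k/M\quad\text{for }x\in W_j .$$

*The cost of a nested competitor.* Let $D'$ be nested with $v_{D',j}\le\alpha^2v_{D,j}$ for all $j$. Let $T$ consist of $m$ and of the base levels in which $D'$ uses some level. Call a group *visited* if $D'$ uses one of its levels.

Consider a cell in an unvisited group of base level $t$. Runs on this cell below the group return zero, and runs above it return $y_s$. Given $y_{s,j}(Z)$, the vector $y_{s,j}(W_j)$ has covariance $(\lambda/2)P+I_M-P$. Suppose that some $x\in W_j$ is not run above the group. Conditioning on $Z$ and on all other points of $W_j$ gives
$$v_{D',j}(x)\ge\Big(\frac{2k}{\lambda M}+1-\frac kM\Big)^{-1}>\alpha^2\Big(1-\frac kM\Big)$$
for large $\lambda$, a contradiction. So all $NM$ points of $W_1\cup\dots\cup W_N$ are run above the group. By nesting, $D'$ spends at least $NM\pi_T(t)$ on this cell.

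Now consider a cell in the $p$th visited group of base level $t$. For large $\lambda$, the prior variance on $W_j$ exceeds $\alpha^2(1-k/M)$. Some point of the cell must therefore be run in or above its group. By nesting, that point is run at $p$ or more levels, at a cost of at least $p\bar c_1$. This is at least $NM\pi_T(t)$ whenever
$$p\ge p_0:=NM(\bar c_1+\dots+\bar c_m)/\bar c_1 .$$

For each base level $t$, all but at most $p_0$ groups thus cost at least $NM\pi_T(t)$ per cell. For $G>p_0$,
$$c(D')\ge(G-p_0)NM\,L_T(q)\ge\Big(1-\frac{p_0}G\Big)\rho'\,\frac{NM}k\,c(D).$$
Let $G\to\infty$ and then $\rho'\uparrow e$. ∎

## S.5 Proof of Theorem 3

**(1) Lower bound.** Condition on the internal randomization of a procedure. By induction over its runs, the posterior is Gaussian, and its covariance is that of the realized design treated as fixed. It therefore suffices to bound $\sum_j\int v_{D,j}\,d\mu$ for a fixed design with $c(D)\le B$.

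We use the Eckart–Young inequality in the following form. Suppose that the covariance operators of the components of a process sum to $K$. If every component is approximated by a random element of a fixed $m$-dimensional subspace of $L^2(\mu)$, then the total integrated squared error is at least $\tau_m(K)$.

For general $\Sigma_t$, take $T=\{1,\dots,s\}$ and $n_t=\sum_{u\ge t}|\mathcal X_u|$. Reveal each $\delta_t$ on $\bigcup_{u\ge t}\mathcal X_u$. These values determine the data, so revealing them can only reduce the error. By separability, the conditional mean of every component of $\delta_t$ lies in the span of the at most $n_t$ kriging weight functions of $\psi_t$. The error is thus at least $\sum_t\tau_{n_t}(K_t)$. Moreover,
$$\sum_tC_tn_t\le\kappa\sum_tc_tn_t=\kappa\sum_uC_u|\mathcal X_u|\le\kappa^2B .$$
Hence $R(B)\ge\Phi(\kappa^2B)$.

For PP cokriging, choose $T$ as in (S.1) and apply Lemma 2 to each output. The $N$ approximations of the components of $\Delta_b$ all lie in one space of dimension at most $Nn_b$. The error is therefore at least $\sum_b\tau_{Nn_b}(K_b^T)$. Since $\sum_bC_bNn_b\le2N\rho B$, we obtain $R(B)\ge\Phi(2N\rho B)$.

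For the dyadic level set of Section 3.4, assign to each $t_b$ the smallest threshold $2^k$ that selects it. Then $C_b$ is at most twice that threshold. A run at level $t$ contributes to $n_b$ only for thresholds smaller than $2c_t$, and these thresholds sum to less than $4c_t$. So $\sum_bC_bn_b\le8B$, which gives $\Lambda=8$ when $N=1$.

**(2) Upper bound.** Let $T$ and $(m_b)$ attain $\Phi(B/(1+\varepsilon))$. Let $f_b$ be a scalar Gaussian process whose covariance function is the kernel of $K_b^T$. For every $\eta>0$, there is a set $E_b$ of at most $\lfloor(1+\varepsilon)m_b\rfloor$ points with
$$\int\operatorname{Var}\{f_b(x)\mid f_b(E_b)\}\,d\mu(x)\le(1+1/\varepsilon)\,\tau_{m_b}(K_b^T)+\eta. \tag{S.5}$$

For finitely supported $\mu$, this follows from (A). In general, replace $f_b$ by $f_b\circ\varpi$, where $\varpi$ has finite range and $\|f_b(x)-f_b(\varpi x)\|\le\eta'$. The square roots of the integrated variance and of $\tau_{m_b}$ are distances from $f_b$ to fixed sets of Hilbert space valued functions, in the $L^2(\mu)$ norm. Each changes by at most $\eta'$, so (S.5) follows for small $\eta'$.

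Run the inputs in $E_b$ at levels $t_1,\dots,t_b$. The resulting design is nested, costs at most $\sum_bC_b|E_b|\le B$, and reveals each $\Delta_b(E_b)$. Apply the kriging weights of $f_b$ to every component of $\Delta_b$, and add the block predictions. The total error is the sum over $b$ of the left sides of (S.5). Let $\eta\downarrow0$. ∎

## S.6 Proof of Corollary 1

Under (4.1), $\kappa$ is finite, and a finite budget reaches only finitely many levels. The argument of Section S.5 with all levels retained therefore applies. It gives
$$F(\kappa B)\le R(B)\le R_{\rm nest}(B)\le2F\big(B/(2\kappa)\big),$$
where
$$F(B)=\min\Big\{\sum_t\tau_{m_t}(K_t):\sum_tc_tm_t\le B\Big\}.$$
It remains to find the order of $F$.

**(1) Lower bounds.** The first level has $m_1\lesssim B$, so $F(B)\gtrsim B^{-p}(\log B)^z$. The first level with $c_t>B$ has $m_t=0$, so $F(B)\gtrsim B^{-h/a}$.

If $h=pa$, put $J=\lfloor(\log_2B)/(2a)\rfloor$. At least half of the first $J$ levels have $c_tm_t\le2B/J$. For these levels $B/(Jc_t)\gtrsim B^{1/2}/J$, and hence
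$$\tau_{m_t}(K_t)\gtrsim2^{-ht}(Jc_t/B)^p(\log B)^z\asymp(J/B)^p(\log B)^z .$$
Summing over them gives $F(B)\gtrsim B^{-p}(\log B)^{z+p+1}$.

**(2) Upper bounds.** Let $J$ now be the last level with $c_J\le B$, so that $2^{aJ}\asymp B$. For positive weights $w_1,\dots,w_J$ summing to one, take $m_t=\lfloor w_tB/c_t\rfloor$. Then
$$F(B)\lesssim B^{-p}\sum_{t\le J}2^{(pa-h)t}\,w_t^{-p}\{\log(2+B/c_t)\}^z+2^{-hJ}.$$

If $h=pa$, take $w_t=1/J$. Otherwise fix $\theta$ with $0<p\theta<|h-pa|$. Take $w_t\propto2^{-\theta t}$ when $h>pa$, and $w_t\propto2^{-\theta(J-t)}$ when $h<pa$. In these two cases the sum is at most a constant times its first term and its last term, respectively. This gives the three stated orders. ∎
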